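\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\def\PP{\mathbb P}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\O{\mathcal O}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}

\title{On smooth limits of quintics and of septic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note concerns a question raised by Mori in 1975 \cite[p.\ 642]{Mori}. Let $A$ be a local domain with residue field $k$. Following Ottem and Schreieder \cite{OS}, we call a projective $k$-variety $X$ a \emph{smooth specialization over $A$} of a hypersurface of degree $d$ if it is the closed fibre of a smooth proper $A$-scheme that has such a hypersurface as its generic fibre.

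\begin{question}
Suppose that $d$ is prime and $\dim X\geq 3$. Must $X$ be a hypersurface?
\end{question}

Neither assumption can be dropped. Mori gave counterexamples in composite degrees, and smooth limits of plane quintics \cite{Griffin} or of quintic surfaces \cite{Horikawa} need not be hypersurfaces. In characteristic zero, the answer is positive for $d=2$ by Brieskorn \cite{Brieskorn} and for $d=3$ by Fujita \cite{Fujita}. The main theorem of \cite{OS} gives a positive answer for quintic and septic threefolds in any characteristic, and for quintics of higher dimension in characteristic zero. We know of no other proof of that theorem. The general question appears to be open; see \cite{DS,DLT} for related recent work.

We give a short proof of the theorem of Ottem and Schreieder. It treats the three cases together and needs no assumption on the characteristic.

\begin{theorem}\label{thm:main}
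Let $X$ be a smooth projective variety of dimension $n\geq 3$ over a field $k$, which is a smooth specialization over $A$ of a hypersurface of degree $d$. Assume that $d=5$ or $(n,d)=(3,7)$. Then:
\begin{enumerate}[(a)]
\item $X_{\overline k}$ is isomorphic to a hypersurface of degree $d$ in $\PP^{n+1}_{\overline k}$;
\item $X$ is isomorphic to a hypersurface of degree $d$ in $\PP^{n+1}_k$, provided that $A$ is regular (for instance a discrete valuation ring) or that $d\nmid n+2$.
\end{enumerate}
\end{theorem}

The proviso in (b) does not appear in \cite{OS}, but the statement is false without it: Section \ref{sec:example} gives a counterexample with $k=\QQ$ and $A$ not regular. The proviso always holds for septic threefolds, and by (a) it is not needed if $k$ is algebraically closed.

As in \cite{OS}, the result follows from a numerical characterization.

\begin{theorem}\label{thm:num}
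Let $X$ be a smooth projective variety of dimension $n\geq 3$ over an algebraically closed field. Let $L$ be an ample line bundle such that every member of $|L|$ is a prime divisor and
$$
L^n=d,\qquad h^0(X,L)\geq n+2,\qquad K_X\equiv (d-n-2)L .
$$
If $d=5$ or $(n,d)=(3,7)$, then $|L|$ embeds $X$ in $\PP^{n+1}$ as a hypersurface of degree $d$.
\end{theorem}

The members of $|L|$ are prime whenever $L$ generates $\Pic X$ modulo numerical equivalence. In characteristic zero and for $d=5$, Kodaira vanishing gives $h^0(X,L)=\chi(X,L)$. Hence Theorem \ref{thm:num} contains all three numerical characterizations of \cite{OS}.

The proof in \cite{OS} resolves the rational map given by $L$, and goes through its possible images and base loci separately for quintic threefolds, quintic fourfolds and septic threefolds. Higher dimensions are reached by induction, using a theorem of H\"oring--Voisin \cite{HV}, inversion of adjunction and an extension theorem of Mori. We work instead on the normalized graph of the map. This model may be singular, but it is finite over the product of the source and the image. As a result, an exceptional divisor of multiplicity one comes from an ordinary blow-up, and its image is swept out by linear spaces (Lemma \ref{lem:one}). This observation replaces most of the case distinctions. We use no resolution of singularities, vanishing theorem or induction on the dimension, and the only classification result we need is that of cubics of codimension two.

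Several ideas are taken from \cite{OS}: the sequence of degrees $a_i$ and the use of the Hodge index theorem to control it (which goes back to Horikawa \cite{Horikawa}), Lemma \ref{lem:linear}, the use of parity on a quadric and of the plane in the cubic threefold, and the comparison of canonical classes in the birational case. Lemma \ref{lem:one} was suggested by the arguments in \cite{OS} on curves of degree one through a base point. No result of \cite{OS} is assumed.

\section{Set-up and three lemmas}

\subsection{Notation}

Let $(X,L)$ be as in Theorem \ref{thm:num}. Fix $n+2$ linearly independent sections $s_0,\dots,s_{n+1}$ of $L$. Let $\mathfrak b\subset\O_X$ be their base ideal and $\phi:X\dashrightarrow\PP^{n+1}$ the map they define. The closure $Y$ of the image spans $\PP^{n+1}$. We put
$$
r=\dim Y,\qquad e=\deg Y .
$$
Let $W$ be the normalization of the closure of the graph of $\phi$, that is, the normalized blow-up of $\mathfrak b$. It has projections
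$$
X\xleftarrow{\ p\ }W\xrightarrow{\ q\ }Y .
$$
We write $L$ also for $p^*L$, and $M$ for $q^*\O_Y(1)$. Both are nef. We have $\mathfrak b\O_W=\O_W(-F)$ for an effective Cartier divisor $F$, and $L\sim M+F$.

The components $E$ of $F$ will be called the \emph{exceptional divisors}. Write
$$
F=\sum_E f_EE,\qquad K_W=p^*K_X+\sum_E\kappa_EE,\qquad c_E=\operatorname{codim}_X p(E).
$$
Here $f_E\geq1$, and $\kappa_E\geq0$ because $X$ is smooth. Since the members of $|L|$ are prime, the base locus contains no divisor, so $c_E\geq 2$.

The morphism $W\to X\times Y$ is finite. Therefore $M$ is ample on the fibres of $p$, and $L$ is ample on the fibres of $q$. For a subvariety $T\subset W$ of dimension $t$, the projection formula gives:
\begin{enumerate}[(P1)]
\item If $\dim p(T)=j$, then $L^jM^{t-j}T>0$.
\item If $\dim q(T)=j$, then $L^{t-j}M^jT$ is a positive integer multiple of $\deg q(T)$, and $L^{t-i}M^iT=0$ for $i>j$.
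\end{enumerate}

\subsection{The degrees of $\phi$}

Put $a_i=L^{n-i}M^i$ for $0\leq i\leq n$. Then
\begin{equation}\label{eq:drop}
a_i-a_{i+1}=\sum_E f_E\,L^{n-i-1}M^iE ,
\end{equation}
and all terms of the sum are non-negative. Together with (P2), this shows that $d=a_0\geq a_1\geq\dots\geq a_r>0$ and that $a_i=0$ for $i>r$. As $L$ and $M$ are nef, the Khovanskii--Teissier inequalities $a_i^2\geq a_{i-1}a_{i+1}$ hold. They follow from the Hodge index theorem and are valid in any characteristic; see \cite[Example 1.6.4 and Remark 1.6.5]{Laz}.

\begin{lemma}\label{lem:degrees}
Let $E$ be an exceptional divisor and $c=c_E$. Then $c\leq r+1$ and $a_{c-1}>a_c>\dots>a_r$. In particular, $a_r\leq d-(r+1-c)$.
\end{lemma}

\begin{proof}
By (P1) we have $L^{n-c}M^{c-1}E>0$, so $a_{c-1}>a_c$ by \eqref{eq:drop}. Thus $a_{c-1}>0$, which means $c\leq r+1$. If $a_{i-1}>a_i>0$, then $a_{i+1}\leq a_i^2/a_{i-1}<a_i$, so the sequence keeps decreasing.
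\end{proof}

\subsection{Linear subspaces of $Y$}

\begin{lemma}\label{lem:linear}
The linear spaces of dimension $r-1$ contained in $Y$ do not cover a dense subset of $Y$.
\end{lemma}

\begin{proof}
Let $Y^\circ\subset Y$ be a dense open subset contained in the image of the complement of the base locus. For every hyperplane $H$, the set $H\cap Y^\circ$ is the image of an open subset of a member of $|L|$. Hence it is irreducible or empty, and its dimension is at most $r-1$.

Suppose that a linear space $\Lambda\subset Y$ of dimension $r-1$ meets $Y^\circ$, and pick $y\in Y^\circ\setminus\Lambda$. As $r\leq n$, some hyperplane $H$ contains $\Lambda$ and $y$. By irreducibility $H\cap Y^\circ=\Lambda\cap Y^\circ$, which contradicts the choice of $y$.
\end{proof}

\begin{corollary}\label{cor:small}
\begin{enumerate}[(a)]
\item If $r<n$, then $e\geq 4$.
\item If $r=n$ and $e=2$, then every Weil divisor on $Y$ is rationally equivalent to a multiple of a hyperplane section. In particular, it has even degree.
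\end{enumerate}
\end{corollary}

\begin{proof}
(a) Since $Y$ spans $\PP^{n+1}$, we have $e\geq\operatorname{codim}Y+1\geq3$. If $e=3$, then $Y$ is a variety of minimal degree and codimension two. By the theorem of del Pezzo and Bertini \cite[Theorem 1]{EH}, it is then a rational normal scroll, possibly a cone. Such a scroll is a union of linear spaces of dimension $r-1$, contrary to Lemma \ref{lem:linear}.

(b) Choose coordinates such that $(0:1:0:\dots:0)$ is a smooth point of $Y$ with tangent hyperplane $x_0=0$. After a change of $x_1$, the equation of $Y$ is $x_0x_1=g(x_2,\dots,x_{n+1})$. If $g$ were a product $\ell_1\ell_2$ of linear forms, the linear spaces $\{x_0=t\ell_1,\ tx_1=\ell_2\}$ would contradict Lemma \ref{lem:linear}. So the hyperplane section $x_0=0$ is a prime divisor on $Y$. Its complement is $\mathbb A^n$, so it generates the class group.
\end{proof}

\subsection{Exceptional divisors of multiplicity one}

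\begin{lemma}\label{lem:one}
Let $E$ be an exceptional divisor with $f_E=1$, and put $Z=p(E)$ and $c=c_E$. Over a neighbourhood of a general point $x\in Z$, the morphism $p$ is the blow-up of $Z$, and $q$ maps $p^{-1}(x)\cong\PP^{c-1}$ isomorphically onto a linear subspace. In particular, $\kappa_E=c-1$, and linear spaces of dimension $c-1$ cover a dense subset of $q(E)$.
\end{lemma}

\begin{proof}
Let $w\in E$ be a general point and $x=p(w)$. Then $W$ is smooth at $w$, and $F=E$ near $w$; let $u$ be a local equation of $E$. Also, $Z$ is smooth at $x$; let $t_1,\dots,t_c$ generate its ideal there. Trivialize $L$ near $x$. As $Z$ lies in the base locus and the $t_i$ vanish on $E$, we can write
$$
s_j=\sum_{i=1}^c b_{ji}t_i,\qquad p^*t_i=ug_i
$$
with $b_{ji}\in\O_{X,x}$ and $g_i\in\O_{W,w}$. Near $w$, the morphism $q$ has homogeneous coordinates $p^*s_j/u=\sum_i p^*(b_{ji})\,g_i$. So, near $w$, it maps $p^{-1}(x)$ into the linear space spanned by the $c$ columns of the matrix $B=(b_{ji}(x))$.

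Now $p^{-1}(x)$ has dimension at least $\dim E-\dim Z=c-1$ at $w$, and $q$ is finite on it. Hence $B$ has rank $c$. It follows that $\mathfrak b=(t_1,\dots,t_c)$ near $x$. Thus $p$ is the blow-up of $Z$ there, and $q$ restricts on $p^{-1}(x)=\PP^{c-1}$ to the linear embedding given by $B$.
\end{proof}

\section{Proof of Theorem \ref{thm:num}}

We rule out the first two cases below, and show that $\phi$ is an embedding in the third.

\subsection{$\dim Y<n$}

Here $a_{r+1}=0$, so \eqref{eq:drop} reads
$$
a_r=\sum_E f_E\,L^{n-r-1}M^rE .
$$
By (P2), the number $L^{n-r-1}M^rE$ is a positive multiple of $e$ if $q(E)=Y$, and is zero otherwise. Since $e\geq 4$ by Corollary \ref{cor:small}, we have $0<a_r\leq 7<2e$. Therefore $a_r=e$, and there is an exceptional divisor $E$ with $q(E)=Y$ and $f_E=1$.

By Lemma \ref{lem:one}, linear spaces of dimension $c_E-1$ cover a dense subset of $Y$. So $c_E\leq r-1$ by Lemma \ref{lem:linear}. As $c_E\geq2$ and $r<n$, this forces $n\geq4$, and hence $d=5$. Lemma \ref{lem:degrees} now gives $e=a_r\leq 5-2=3$, a contradiction.

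\subsection{$\dim Y=n$ and $\deg q\geq2$}

From now on $Y$ is a hypersurface of degree $e\geq 2$, and $a_n=e\deg q$. Put $m_E=M^{n-1}E=\deg q_*E\geq 0$. Then
\begin{align}
a_{n-1}-a_n&=\sum_E f_Em_E, \label{eq:last}\\
K_WM^{n-1}&=(d-n-2)\,a_{n-1}+\sum_E\kappa_Em_E. \label{eq:K}
\end{align}
If $F=0$, then $a_n=d$. If $F\neq 0$, then $a_{n-1}>a_n$ by Lemma \ref{lem:degrees}. If $e=2$, then every $m_E$ is even by Corollary \ref{cor:small}.

Suppose that $\deg q\geq2$. Then $a_n$ is composite, so $a_n\neq d$ and $F\neq 0$. Thus
$$
4\leq a_n<a_{n-1}\leq d .
$$

\subsubsection{$\deg Y=2$}\label{sec:quadric}

Here $a_n$ is even, and so is $a_{n-1}$ by \eqref{eq:last}. This leaves only $(n,d)=(3,7)$, with $a_2=6$, $a_3=4$ and $\deg q=2$. By \eqref{eq:last}, exactly one $E$ has $m_E>0$, and it satisfies $f_E=1$ and $m_E=2$. We apply Lemma \ref{lem:one}. If $c_E=3$, then $E$ maps isomorphically onto a plane, so that $m_E=1$. Hence $c_E=2$ and $\kappa_E=1$, and \eqref{eq:K} gives
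$$
K_WM^2=2\cdot 6+2=14 .
$$

On the other hand, there is a smooth open subset $U\subset Y$, with complement of dimension at most one, such that $U'=q^{-1}(U)$ is smooth and finite over $U$. Then $U'\to U$ is flat of degree two. In any characteristic, the relative dualizing sheaf of such a cover is $q^*N^{-1}$, where $N$ is the line bundle $q_*\O_{U'}/\O_U$. Indeed, in a local basis $1,y$ of $q_*\O_{U'}$ one sees that the quotient map generates $\mathcal Hom(q_*\O_{U'},N)$ freely over $q_*\O_{U'}$.

By Corollary \ref{cor:small}, $\Pic U$ is generated by $\O_U(1)$. So $K_W\sim jM$ on $U'$ for some integer $j$. Divisors outside $U'$ are contracted by $q$ and have intersection zero with $M^2$. Hence $14=K_WM^2=jM^3=4j$, which is impossible.

\subsubsection{$\deg Y\geq3$}

The only possibility is $(n,d)=(3,7)$, with $a_2=7$, $a_3=6$ and $\deg q=2$. Since $a_2=d$, Lemma \ref{lem:degrees} shows that each $p(E)$ is a point, and then each $m_E$ is positive by (P1). By \eqref{eq:last}, $F$ is a single divisor $E$ with $f_E=1$. By Lemma \ref{lem:one}, $W$ is the blow-up of one point of $X$, and $q$ maps $E$ isomorphically onto a plane $P\subset Y$.

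Choose distinct hyperplanes $H_1,H_2\supset P$, each containing a point of $Y\setminus P$. Write $q^*H_i=D_i+\mu_iE$, where $D_i$ is the strict transform of the corresponding member of $|L|$. The $D_i$ are distinct prime divisors, and $q(D_i)\neq P$ by the choice of $H_i$. Comparing the coefficients of $P$ in
$$
q_*D_i+\mu_iP=q_*q^*H_i=2\,[H_i\cap Y],
$$
we find $\mu_i\geq2$. Since $M\sim L-E$, we have $D_i\sim L-(\mu_i+1)E$. As $E^3=1$, we get
$$
M\cdot D_1\cdot D_2=7-(\mu_1+1)(\mu_2+1)<0 .
$$
This is a contradiction, because $M$ is nef and $D_1\cdot D_2$ is effective.

\subsection{$\dim Y=n$ and $\deg q=1$}

Now $a_n=e\leq d$. Let $\nu:Y'\to Y$ be the normalization. Since $Y$ is a hypersurface, duality gives $K_{Y'}+\Delta\sim\nu^*\O_Y(e-n-2)$, where the conductor divisor $\Delta$ is effective and vanishes only if $Y$ is normal (see \cite[\S2]{Reid}). The birational morphism $W\to Y'$ pushes $K_W$ forward to $K_{Y'}$. Hence
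$$
K_WM^{n-1}=(e-n-2)e-\deg\Delta,
$$
where the degree is taken with respect to $\nu^*\O_Y(1)$. Comparing this with \eqref{eq:K} and using \eqref{eq:last}, we obtain
\begin{equation}\label{eq:zero}
e(d-e)+\deg\Delta+\sum_E\bigl(\kappa_E+(d-n-2)f_E\bigr)m_E=0 .
\end{equation}

We claim that every term in \eqref{eq:zero} is non-negative. This is clear for $n=3$. So let $d=5$, and let $E$ be an exceptional divisor with $m_E>0$. We have to show that $\kappa_E\geq(n-3)f_E$.

If $f_E=1$, then Lemmas \ref{lem:one} and \ref{lem:degrees} give $\kappa_E=c_E-1\geq n-5+e\geq n-3$.

If $f_E\geq2$, then \eqref{eq:last} gives $2m_E\leq a_{n-1}-e\leq 3$. So $m_E=1$, which excludes $e=2$. Hence $e=3$ and $a_{n-1}=5$, and the base locus is finite by Lemma \ref{lem:degrees}. Take $n$ members of $|L|$ corresponding to a general line in $\PP^{n+1}$. They meet in the base locus and in three further points, and their intersection has length $L^n=5$. Its length at the point $x=p(E)$ is therefore at most two, so its tangent space at $x$ has dimension at most one. Thus there are local parameters $t_1,\dots,t_n$ at $x$ with $t_1,\dots,t_{n-1}\in\mathfrak b$. Along $E$, the first $n-1$ of them vanish to order at least $f_E$, and $t_n$ vanishes to order at least one. The logarithmic form $\bigwedge_i dt_i/t_i$ has at most a simple pole along $E$, so
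$$
\kappa_E=\operatorname{ord}_E(dt_1\wedge\dots\wedge dt_n)\geq\sum_{i=1}^n\operatorname{ord}_E(t_i)-1\geq(n-1)f_E .
$$
This proves the claim.

It follows from \eqref{eq:zero} that $e=d$ and $\Delta=0$. Then $a_{n-1}=a_n=d$, so $F=0$ and $\phi$ is a morphism. It is birational, it is finite because $L$ is ample, and its image is normal. Hence $\phi$ is an isomorphism onto a hypersurface of degree $d$. In particular, the $s_j$ span $H^0(X,L)$. This proves Theorem \ref{thm:num}. \qed

\begin{remark}
The case of Section \ref{sec:quadric} is treated in \cite{OS} by showing that a certain point is both smooth and singular on the intersection of two general members of $|L|$. When $p(E)$ is a curve, that point moves with the two members, and we were unable to verify the argument. The computation modulo $4$ above covers this situation.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

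\begin{proof}[Proof of (a)]
By the usual limit arguments \cite[IV, \S8 and 17.7.8]{EGA}, the family and the description of its generic fibre as a hypersurface come from a noetherian local subring $A_0\subset A$ dominated by $A$. Let $R$ be a discrete valuation ring dominating $A_0$ \cite[II, 7.1.7]{EGA}. Let $\Omega$ be an algebraically closed field containing both $\overline k$ and the residue field of $R$, as extensions of the residue field of $A_0$. Then $X_\Omega$ is a geometric closed fibre of a smooth proper $R$-scheme $\mathcal X$ whose generic fibre is a hypersurface of degree $d$.

The scheme $\mathcal X$ is regular, and its closed fibre is a principal prime divisor. So line bundles on the generic fibre extend uniquely to $\mathcal X$. Let $L$ be the restriction to $X_\Omega$ of the extension of $\O(1)$. Then $L^n=d$ and $K_{X_\Omega}\sim(d-n-2)L$, and $h^0(L)\geq n+2$ by semicontinuity.

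The weak Lefschetz theorem and smooth proper base change in $\ell$-adic cohomology \cite[VI.7.1 and VI.4.2]{Milne} give $b_2(X_\Omega)=1$. Hence $\Pic X_\Omega$ modulo numerical equivalence is infinite cyclic, generated by an ample class. Since $L$ has sections and $L^n$ is prime, $L$ is this generator. So $L$ is ample and all members of $|L|$ are prime divisors.

By Theorem \ref{thm:num}, $X_\Omega$ is a hypersurface of degree $d$. The embedding is defined over a finitely generated $\overline k$-subalgebra of $\Omega$, and specializing it at a closed point proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
By (a) and the Grothendieck--Lefschetz theorem \cite[XII, 3.7]{SGA2}, we have $\Pic X_{\overline k}=\ZZ\cdot\O(1)$. It suffices to show that $\O(1)$ comes from a line bundle on $X$, since the sections of that bundle then give the embedding over $k$.

If $A$ is regular, so is the total space of the family, and the hyperplane bundle of the generic fibre extends to it. The restriction to $X$ has top self-intersection $d$, so it becomes $\O(\pm1)$ over $\overline k$, as required.

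In general, $H^1(X,\O_X)=0$, so the Picard scheme of $X$ is \'etale. The ample generator $\O(1)$ is Galois invariant and thus defines a $k$-point of it. The embedding given by such a class descends to an embedding of $X$ into a Severi--Brauer variety $S$ of dimension $n+1$ over $k$ \cite[Theorem 1.1]{Liedtke}. The line bundles $\O_S(X)|_X$ and $\omega_S^{-1}|_X$ become $\O(d)$ and $\O(n+2)$ over $\overline k$. If the prime $d$ does not divide $n+2$, a suitable product of their powers becomes $\O(1)$.
\end{proof}

\section{A twisted quintic threefold}\label{sec:example}

We finish by showing that Theorem \ref{thm:main}(b) needs its proviso. Let $S$ be the Severi--Brauer fourfold of a central division algebra of degree five over $\QQ$, and let $X\in|-K_S|$ be a smooth member. Choose a number field $K$ that splits $S$, and put
$$
A=\QQ+tK[[t]] .
$$
This is a noetherian local domain with residue field $\QQ$ and fraction field $K((t))$. The constant family $X\times_\QQ\Spec A$ has closed fibre $X$, and its generic fibre is a quintic in $\PP^4_{K((t))}$.

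However, $X$ is not a hypersurface in $\PP^4_\QQ$. If it were, the ample generator of $\Pic X_{\overline\QQ}$ would come from a line bundle on $X$. The obstruction to this is the Brauer class of $S$ \cite[Theorem 1.1]{Liedtke}, which is non-zero.

In \cite{OS}, the line bundle $\O(1)$ on $X$ is obtained from a chain of specializations over discrete valuation rings. In general, such a chain exists only after the residue field has been enlarged. When there is one that ends at $X$ itself, it produces a line bundle on $X$ with top self-intersection $d$, and the proof of (b) applies unchanged.

\end{document}
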